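\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\sA}{\mathcal A}
\newcommand{\tM}{\widetilde M}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{The singularities of $A_g^P$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
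\maketitle

We work over an algebraically closed field of characteristic $p\ge 0$.
Write $\sA_g$ for the moduli stack of principally polarized abelian
varieties of dimension $g$, $\sA_g^P$ for its perfect cone
compactification, $D$ for the boundary and $\lambda$ for the Hodge line
bundle. The coarse spaces are $A_g$ and $A_g^P$. Discrepancies are taken
over all divisorial valuations, so resolution of singularities is not needed.

Armstrong and Shepherd-Barron \cite{AS}, completing work of Tai \cite{T}
and Shepherd-Barron \cite{SB}, showed that when $p=0$ the variety $A_5^P$
is canonical and $A_g^P$ is terminal for $g\ge 6$. Our aim is to decide in
which characteristics their theorem is true. The answer, Theorem
\ref{main} below, is that \emph{it is true if and only if $p\ne 2,3$}.
For $p=0$ and $p\ge 7$ we also show that the least discrepancy is exactly
$\min\{1,(g-5)/6\}$. It follows that in every characteristic $p\ge 5$ the
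variety $A_g$ is of general type for $g\ge 7$, and has canonical model
$A_g^P$ for $g\ge 12$. In characteristics $3$ and $2$ we show that $A_g$
is not terminal for $5\le g\le 7$ and $5\le g\le 8$ respectively. We do not
know whether it is terminal for larger $g$ in these two characteristics.

The difficulty is that there are stabilizers of order divisible by $p$
whenever $0<p\le 2g+1$. Yasuda \cite{Y} has computed the least discrepancy
of a quotient by a linear action of $\Z/p$, and Tavernier and Yasuda
\cite{TY} treat linear actions of some metacyclic groups. Our actions need
not be linear, and an example of Yamamoto \cite{Ya} shows that there is no
reduction to cyclic subgroups. We therefore begin with a substitute for
the Reid--Shepherd-Barron--Tai (RST) criterion. It filters a group algebra
by the effect of its elements on valuations. This idea comes from integral
Galois module theory; see Bondarko \cite{B} and Byott, Childs and Elder
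\cite{BCE}.

\section{The criterion}

Let a finite group $G$ act faithfully on a function field $L$. Let $w$ be
a divisorial valuation of $L$, with ring $S$, uniformizer $\pi$ and residue
field $\kappa$. Assume that $G$ fixes $w$ and acts trivially on $\kappa$.
Normalize $w$ so that its value group on $L^G$ is $\Z$, put $w(\pi)=1/e$,
and write $t^c=\pi^{ec}$ for $c\in\frac1e\Z$. Lengths are normalized by
$\len(S/t^c)=c$.

The kernel of the character $\chi(\sigma)=\sigma\pi/\pi \bmod \pi$ is the
wild inertia group $P$, of order $p^n$, and $G=P\rtimes C$ with $C$ cyclic
of order prime to $p$. (If $p=0$, then $P=1$.) Put $\nu=|C|/e$. The value
group of $L^C$ is $\nu\Z$, and either $\nu=1$ or $1/\nu$ is a positive
power of $p$.

For a subgroup $H$ of $G$, let $\Omega_H\subset\Omega^1_L$ be the $S$-span
of the forms $\dlog f$ with $f\in (L^H)^*$. This lattice is obtained by
extending scalars from the logarithmic $1$-forms of $S^H$. Put
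$$\Omega=\Omega_{\{1\}},\qquad \delta(H)=\len(\Omega/\Omega_H),\qquad
\delta=\delta(G).$$
Tame extensions do not change logarithmic forms, so $\Omega_C=\Omega$ and
$\Omega_G=\Omega_P$. The Jacobian determinant of $S^H\to S$ generates the
different $\mathfrak D_H$ of $L/L^H$, so
\begin{equation}\label{different}
\delta(H)=w(\mathfrak D_H)-\bigl(e(L/L^H)-1\bigr)/e .
\end{equation}

\begin{lemma}\label{forms}
\begin{enumerate}
\item $\Omega/\Omega_G\cong\bigoplus_{j=1}^n S/t^{\eps_j}$, where
$\eps_1\ge\dots\ge\eps_n\ge0$ lie in $\nu\Z$. If $Q$ has index $p^i$ in
$P$, then $\eps_{i+1}+\dots+\eps_n\le\delta(Q)$.
\item If $1=Q^0\subsetneq\dots\subsetneq Q^j=P$ are normal in $G$, then
$\delta\ge j\nu$.
\item If $\nu=1$ and $Q$ has index $p$ in $P$, then $\delta(Q)<\delta$ and
$\Omega_Q\subset S\cdot\Omega^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Q\subset Q^+\subset P$ and $[Q^+:Q]=p$. Then
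$L^Q=L^{Q^+}(x)$ with $x^p-x=f$. The extension is not \'etale at $w$, so
$w(f)<0$ for every choice of $x$. Choose $x$ with $w(f)$ maximal. Then, in
$L^{Q^+}$, either the order of $f$ is prime to $p$, or $f$ is a $p$th power
times a unit whose residue is not a $p$th power. In both cases
$\dlog f\notin\pi\Omega_{Q^+}$, and
$w(\sum_{i<p}a_ix^i)=\min w(a_ix^i)$ for $a_i\in L^{Q^+}$. Hence
\begin{equation}\label{step}
\Omega_Q=\Omega_{Q^+}+S\dlog x,\qquad
\dlog x=-df/x\notin\Omega_{Q^+}.
\end{equation}
So $\Omega_Q/\Omega_G$ has $i$ generators if $[P:Q]=p^i$, and its length is
then at most $\eps_1+\dots+\eps_i$. The $\eps_j$ lie in $\nu\Z$ because
both $\Omega=\Omega_C$ and $\Omega_G$ are defined over $S^C$. This proves
(1). Applied to $L^{Q^i}/L^G$, it shows that the numbers
$\delta-\delta(Q^i)$ lie in $\nu\Z$. They are distinct by \eqref{step},
which proves (2).

In (3), $L$ and $L^P$ have the same value group, so \eqref{step} shows
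that $\Omega_Q\subset S\cdot\Omega^P$ and $\delta(Q)<\delta$. Now
$\Omega^P$ is spanned by eigenvectors of $C$. Each of these is $a\eta$,
where $\eta$ is $G$-invariant, $a\in L^P$ and $0\le w(a)<1$. In a
$C$-invariant basis of $\Omega$ the coordinates of $\eta$ lie in $L^C$ and
have valuation greater than $-1$. So $\eta\in\Omega$.
\end{proof}

The twisted group ring $S[G]$ acts on $L$, and its reduction modulo $\pi$
is the ordinary group ring $\kappa[G]$. For $0\le s\in\frac1e\Z$, let
$J_s$ be the set of those elements of $\kappa[P]$ that are the reduction
of some $\theta\in S[G]$ with $\theta(S)\subset t^sS$. This is a
decreasing filtration with $J_0=\kappa[P]$. Let $F_s$ be the space of
functions $P\to\kappa$ whose linear extension to $\kappa[P]$ vanishes on
$J_{>s}=J_{s+1/e}$. We shall use the following remark twice.

\medskip\noindent
$(*)$ If the reduction of $\theta\in S[G]$ lies in $\kappa[P]$, then
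$t^c\theta t^{-c}$ lies in $S[G]$ and has the same reduction.

\begin{lemma}\label{filtration}
\begin{enumerate}
\item $J_sJ_{s'}\subset J_{s+s'}$, $F_sF_{s'}\subset F_{s+s'}$ and
$1\in F_0$.
\item If $f\in F_s$, and $u:P\to P$ is given by a word in one variable and
constants from $P$, then $f\circ u\in F_s$.
\item $\sum_{\sigma\in P}\sigma\in J_{\delta+1-\nu}$, and
$\sum_{\sigma\in Q}\sigma\in J_{\delta(Q)}$ for every subgroup $Q$ of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\theta(S)\subset t^sS$ and $\theta'(S)\subset t^{s'}S$, then
$(t^{s'}\theta t^{-s'})\theta'$ maps $S$ into $t^{s+s'}S$. By $(*)$, this
gives the first inclusion.

Let $\mathcal B$ be the $S$-span of the functions $\sigma\mapsto\sigma x$
on $G$, for $x\in S$. It is a ring, a copy of $S\otimes_{S^G}S$, and it is
the lattice dual to $\{\theta\in L[G]:\theta(S)\subset S\}$. Choose a
basis adapted to this last lattice and to $S[G]$. One sees that $F_s$
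consists of the reductions, restricted to $P$, of the functions
$f:G\to S$ with $t^sf\in\mathcal B$. The rest of (1) follows.

(2) Take a basis $\theta_a\in J_{d_a}$ of $\kappa[P]$ adapted to the
filtration, with dual basis $f_a\in F_{d_a}$. Then
$$f(\sigma_1\cdots\sigma_m)=\sum f(\theta_{a_1}\cdots\theta_{a_m})\,
f_{a_1}(\sigma_1)\cdots f_{a_m}(\sigma_m),$$
and by (1) only terms with $\sum d_{a_i}\le s$ occur. Replace each
$\sigma_i$ by the variable or by a constant, and use (1) again. This covers
all words, since inverses are positive powers.

(3) Write $\mathfrak D_G=(\pi^m)$. The operator
$|C|^{-1}\sum_{j=0}^{|C|-1}\pi^{m-j}\Tr_G\pi^{j-m}$ lies in $S[G]$,
reduces to $\sum_{P}\sigma$ and maps $S$ into $\pi^{m-|C|+1}S$. By
\eqref{different}, this ideal is $t^{\delta+1-\nu}S$. For $Q$, use
$\pi^{m}\Tr_Q\pi^{-m}$, where now $\mathfrak D_Q=(\pi^m)$.
\end{proof}

The next lemma says that a $p$-group with cyclic centre is controlled by
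one central element.

\begin{lemma}\label{centre}
Suppose that $p$ is odd. Let $\rho:P\to P'$ be a surjection onto a group
with cyclic centre, and let $z\in P'$ be central of order $p$. Let $Q$ be
normal in $P$, and suppose that $Q'=Q\cap\ker\rho$ has index $p^m>1$ in
$Q$. Let $s=s(\rho,Q)$ be the largest number such that
$z-1\in\rho(J_s\cap\kappa[Q])$. Then some element of $F_{(p-1)ms}$
restricts on $Q$ to the characteristic function of $Q'$.
\end{lemma}

\begin{proof}
Every non-trivial normal subgroup of $P'$ contains $z$, so $s$ is defined.
Let $Z=Q\cap\rho^{-1}\langle z\rangle$, and define $\zeta:Z\to\F_p$ by
$\rho(\sigma)=z^{\zeta(\sigma)}$. We claim that $\zeta$ is the restriction
of some $f\in F_s$. If not, there is $\theta\in J_{>s}\cap\kappa[Z]$ with
$\zeta(\theta)\ne0$. It has augmentation zero, because $1\in F_0$. So
$\rho(\theta)$ is $z-1$ times a unit of $\kappa[z]$, which contradicts the
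maximality of $s$.

Suppose that $N$ is normal in $P$ and $Q'\subsetneq N\subset Q$. Put
$N_1=\rho(N)$ and $N_{i+1}=[N_i,P']N_i^p$. The last non-trivial term is
central of exponent $p$, so it is $\langle z\rangle$. The maps
$x\mapsto[x,y]$, for $y\in P'$, and $x\mapsto x^p$ induce homomorphisms
$N_i/N_{i+1}\to N_{i+1}/N_{i+2}$ whose images generate the target. So some
composite of them is a non-zero homomorphism
$N_1/N_2\to\langle z\rangle$. Lift it to a word $u$ with constants in $P$.

Then $u(N)\subset Z$, and $f\circ u\in F_s$ restricts to a non-zero
homomorphism $N\to\F_p$. Its kernel $N'$ is normal in $P$ and contains
$Q'$. The function $1-(f\circ u)^{p-1}\in F_{(p-1)s}$ restricts on $N$ to
the characteristic function of $N'$. Start with $N=Q$, do this $m$ times,
and multiply the resulting functions.
\end{proof}

Now let $M\subset\Omega$ be a $G$-stable lattice, and put
$b=\len(\Omega/M)-\delta$. Thus $\det M=t^b\det\Omega_G$. In the
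application $b$ will be a log discrepancy. Let
$\tM\subset\Omega\oplus S$ be a $G$-stable lattice that meets $\Omega$ in
$M$ and projects onto $S$; for example, $M\oplus S$. Put
$U=\tM\otimes_S\bar\kappa$.

\begin{proposition}\label{criterion}
There is a decreasing filtration $U^{\ge c}$ of $U$ by $G$-submodules such
that $J_sU^{\ge c}\subset U^{\ge c+s}$. Call its jumps, counted with
multiplicity, the weights. Let $\Pi$ be the sum of the positive weights
and $k$ the number of negative weights. The filtration can be chosen so
that $b\ge\Pi-\delta$ and the following hold.
\begin{enumerate}
\item \textup{(RST)} If $P=1$, then $k=0$, and $G$ acts on the graded piece
of weight $c$ by $\chi^{ec}$.
\item If $P\ne1$ and $\nu=1$, then $k\le n-1$ and $k\le\delta-1$. Moreover
$k\le\delta(Q)$ for every $Q$ of index $p$ in $P$.
\item If $\nu<1$, then $k\le n$, and for $j\le n$ the $j$th lowest weight
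is at least $-\eps_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Omega'=S\cdot\Omega^G$ if $\nu=1$ and $\Omega'=\Omega_G$ if $\nu<1$.
Then $\Omega_G\subset\Omega'\subset\Omega$, and $\Lambda=\Omega'\oplus S$
has a $G$-invariant basis. Let $U^{\ge c}$ be spanned by the image of
$\tM\cap t^c\Lambda$. If $\theta(S)\subset t^sS$, then
$t^c\theta t^{-c}$ maps $t^c\Lambda$ into $t^{c+s}\Lambda$. So the first
assertion follows from $(*)$.

The weights are the numbers $c_i$ such that $\tM$ has a basis $t^{c_i}x_i$,
where the $x_i$ are a basis of $\Lambda$. Therefore
$b=\sum c_i-\len(\Omega'/\Omega_G)$, and
$$\bigoplus_{c_i<0}S/t^{-c_i}\cong\tM/(\tM\cap\Lambda)
\hookrightarrow\Omega/\Omega' .$$
This gives $b\ge\Pi-\delta$, as well as (1) and (3). In case (2),
$\Omega/\Omega'$ is a quotient of $\Omega/\Omega_Q$, by Lemma \ref{forms}.
So it has $n-1$ generators and length at most $\delta(Q)<\delta$. Its
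elementary divisors have integral valuations, since both lattices are
defined over $S^C$, and $\delta$ is an integer. This gives (2).
\end{proof}

Subquotients of $U$ inherit filtrations with the same property under
$J_s$. If $U$ is filtered by $P$-submodules, then its weights are the
union of those of the graded pieces. Suppose that a subquotient $U'$ has
$k'$ negative weights and that $\theta\in J_s$. Then $\theta^l$ carries
the part of weight $\ge0$ into weight $\ge ls$, so the positive weights of
$U'$ have sum
\begin{equation}\label{ranks}
\Pi(U')\ge s\sum_{l\ge1}\bigl(\rk(\theta^l\vert_{U'})-k'\bigr)_+ ,
\end{equation}
where $x_+=\max\{x,0\}$. When $k'=0$ and $\theta=z-1$ for a generator $z$
of $\Z/p$, the sum is the invariant $D_V$ of \cite{Y}.

\section{The proof}

\begin{theorem}\label{main}
Suppose that $g\ge5$.
\begin{enumerate}
\item If $p\ne2,3$, then $A_g^P$ has canonical singularities, and they are
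terminal when $g\ge6$.
\item If $p\ne2,3,5$, then the least discrepancy of an exceptional divisor
over $A_g^P$ is $\min\{1,(g-5)/6\}$.
\item If $p=3$, some exceptional divisor over $A_g$ has discrepancy at
most $(g-7)/4$. If $p=2$, some exceptional divisor over $A_g$ has
discrepancy at most $(g-8)/3$. So both assertions of \textup{(1)} fail in
these characteristics.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a smooth refinement of the perfect cone decomposition. We use the
following facts from \cite[Ch.~IV]{FC}. The resulting smooth stack is,
\'etale locally, the quotient of a smooth variety $Y$ by a finite group
$\Gamma$, which acts with kernel $\{\pm1\}$. There is an equivariant
semi-abelian scheme over $Y$, with Hodge bundle $\omega$, and the
Kodaira--Spencer map is an isomorphism
$\Sym^2\omega\to\Omega^1_Y(\log\partial Y)$. The stabilizer of a geometric
point acts faithfully on the semi-abelian fibre, and preserves the
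principal polarization of its abelian part.

The class $K_{\sA_g^P}=(g+1)\lambda-D$ is $\Q$-Cartier \cite{SB}. It is
the pull-back of $K_{A_g^P}+R$, where the effective $\Q$-divisor $R$
accounts for any branching. Let $v$ be a divisorial valuation over
$A_g^P$, and let $a(v)$ be its log discrepancy for $(A_g^P,R)$. Choose a
chart on which $v$ has an extension $w$, let $L$ be the function field of
$Y$, and let $G\subset\Gamma/\{\pm1\}$ be the inertia group of $w$. Passing
to the inertia field does not change log discrepancies. So we are in the
situation of Section 1, with $M=\Omega^1_Y(\log\partial Y)\otimes S$, and
$$a(v)=b+v(D).$$
Let $B$ be the semi-abelian fibre over $\bar\kappa$. Then
$M\otimes\bar\kappa=\Sym^2\omega_B$.

\medskip\noindent\emph{Trivial inertia.}
Suppose that $G=1$. Then $b\ge0$, and the values of $w$ on the boundary
monomials define an integral positive semi-definite matrix $\beta$, of
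rank $m$, say. If $m\le1$, then $Y$ is a smooth chart for $\sA_g^P$ itself
at the centre of $w$. So $a(v)\ge2$ unless $v$ is a divisor on $A_g^P$.

Suppose that $m\ge2$. By the definition of perfect cones,
$v(D)=\tr(\beta f)$ for a positive definite form $f$ whose minimum on
non-zero integral vectors is $1$. We claim that this is at least $2$;
compare \cite{BC}. If $m=2$, reduction of binary forms shows that $\beta$
is a sum of at least two squares of non-zero integral vectors. If $m\ge3$,
restrict $f$ to the rank $m$ lattice that supports $\beta$. Then
$\tr(\beta f)\ge m(\det\beta\det f)^{1/m}\ge m/\gamma_m$. Here Hermite's
constant satisfies $\gamma_3=2^{1/3}$ and $\gamma_m\le1+m/4$, so the claim
follows. Thus $a(v)\ge2$ for every exceptional $v$ with $G=1$.

\medskip
We shall prove that, when $p\ne2,3$ and $G\ne1$,
\begin{equation}\label{goal}
\begin{cases}
b\ge\min\{2,(g+1)/6\}&\text{if }p\ne5,\\
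b\ge1,\text{ with strict inequality for }g\ge6,&\text{if }p=5.
\end{cases}
\end{equation}
A component of $R$ would have $G\ne1$ and $a(v)<1$, so \eqref{goal}
implies that $R=0$. It then gives (1) and the lower bound in (2).

\medskip\noindent\emph{Tame inertia.}
Here we need the sharp form of an estimate of Tai \cite{T}; compare
\cite{AS}. Braces denote the fractional part.

\begin{lemma}\label{tai}
Suppose that $g\ge5$, that $x_1,\dots,x_g\in\Q/\Z$, and that the multiset
of the $2g$ elements $\pm x_i$ is stable under $\widehat\Z^*$. Unless the
$x_i$ are all $0$ or all $\frac12$,
$$\sum_{i\le j}\{x_i+x_j\}\ge(g+1)/6 .$$
\end{lemma}

\begin{proof}
Let $\|x\|$ be the distance to $\Z$. Put $a_i=\|x_i\|$ and
$\mu=\max a_i-\min a_i$. Since $\{x_i+x_j\}\ge|a_i-a_j|$, the sum is at
least $(g-1)\mu+\sum\|2a_i\|$. This suffices if $\mu\ge\frac14$, so assume
that $\mu<\frac14$.

If some $x_i$ has order $m\ge2$, then every reduced fraction
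$j/m\in(0,\frac12]$ occurs among the $a_i$. Hence $\mu\ge\frac12-\frac3m$,
so $m\le11$, and inspection leaves $m\le6$ and $m=10$. If $5$ or $10$
occurs, the sum is at least $(g-1)/5+3/5$. Otherwise all $a_i$ lie in
$\{0,\frac16,\frac14,\frac13,\frac12\}$. If neither $0$ nor $\frac12$
occurs, the sum is at least $g/3$. In the remaining case the set of values
is $\{0,\frac16\}$ or $\{\frac13,\frac12\}$, and the sum is at least
$(g-1)/6+1/3$.
\end{proof}

Suppose that $P=1$, and let $\gamma\in\Gamma$ lift a generator of $G$. Its
order is prime to $p$, and $\gamma\ne\pm1$ on $B$. Its characteristic
polynomial on $\omega_B\oplus\omega_B^\vee$ is the reduction of a product
of cyclotomic polynomials of orders prime to $p$. This is seen from the
character lattice of the toric part and from $H^1_{dR}$ of the abelian
part. Identify the roots of unity with a subgroup of $\Q/\Z$ so that
$\chi(\gamma)$ becomes $1/e$. Then Proposition \ref{criterion}(1) and Lemma
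\ref{tai} give $b\ge(g+1)/6$.

\medskip\noindent\emph{Wild inertia.}
From now until the proof of \eqref{goal} is finished, $p=2d+1\ge5$ and
$P\ne1$. The group $P$ lifts uniquely to $\Gamma$, so it acts faithfully
on $B$. Write $V_m$ for the unipotent Jordan block of size $m$.

Up to isogeny $B$ is a product of non-zero semi-abelian subvarieties
$B_\alpha$, on which $\Q[P]$ acts through distinct simple factors. We call
them \emph{blocks}. Filtering $B$ by their partial sums gives a $P$-stable
filtration of $\omega_B$. Its graded pieces $\omega_\alpha$ are the
cotangent spaces of semi-abelian varieties isogenous to the $B_\alpha$.

Let $\rho_\alpha:P\to P_\alpha$ be the quotient that acts faithfully on
$B_\alpha$, and suppose that $P_\alpha\ne1$. Its centre lies in a field, so
is cyclic, and contains an element $z_\alpha$ that is a primitive $p$th
root of unity. Hence $\dim B_\alpha=dh_\alpha$ for an integer $h_\alpha$.
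The $\ell$-adic Tate module of $B_\alpha$ is faithful, has a rational
character and has rank at most $(p-1)h_\alpha$. So the Minkowski--Schur
bound \cite{Se} gives
\begin{equation}\label{schur}
\log_p|P_\alpha|\le h_\alpha+\ord_p(h_\alpha!)
\le h_\alpha+(h_\alpha-1)/(p-1).
\end{equation}
Also, \emph{$z_\alpha$ has at most $h_\alpha$ Jordan blocks on
$\omega_\alpha$}. Indeed, the character lattice of the toric part and the
Dieudonn\'e module of the abelian part are torsion-free modules over
cyclotomic Dedekind rings, so their reductions modulo $p$ are sums of
copies of $V_{p-1}$. The cotangent space of the abelian part is a
submodule of the latter reduction.

We now choose blocks $1,\dots,r$ as follows. Put $Q_0=P$. If
$Q_{i-1}\ne1$, choose, among the blocks on which it acts non-trivially,
one for which $s_i=s(\rho_i,Q_{i-1})$ is largest. Put
$Q_i=Q_{i-1}\cap\ker\rho_i$ and $[Q_{i-1}:Q_i]=p^{n_i}$, and stop when
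$Q_r=1$. Then $s_1\ge\dots\ge s_r$, and there are elements
$$\theta_i\in J_{s_i}\cap\kappa[Q_{i-1}]\quad\text{with}\quad
\rho_i(\theta_i)=z_i-1 .$$
The same holds if the choice is confined to any set of blocks on which $P$
acts faithfully.

Put $T=\sum n_is_i$. Multiply the functions that Lemma \ref{centre}
provides for the steps after the $i$th. The product restricts on $Q_i$ to
the characteristic function of $\{1\}$, so it does not vanish on
$\sum_{Q_i}\sigma$. By Lemmas \ref{filtration}(3) and \ref{forms}(2),
\begin{equation}\label{cost}
(p-1)T\ge\delta+1-\nu\ge1,\qquad
(p-1)\sum_{j>i}n_js_j\ge\delta(Q_i).
\end{equation}
So, if $\Pi\ge\varrho\,(p-1)T$ with $\varrho\ge1$, Proposition
\ref{criterion} gives
\begin{equation}\label{use}
b\ge(\varrho-1)\delta\ge(\varrho-1)(k+1)\ \text{ if }\nu=1,\qquad
b\ge\varrho-1/p\ \text{ if }\nu<1 .
\end{equation}

For a first estimate of $\varrho$, take $\tM=M\oplus S$. Filter
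$\Sym^2\omega_B$ with pieces $\Sym^2\omega_\alpha$ and
$\omega_\alpha\otimes\omega_{\alpha'}$. Assign to $i$ the piece
$\Sym^2\omega_i$ and the pieces $\omega_i\otimes\omega_\alpha$ with
$\alpha\notin\{1,\dots,i\}$, and filter the latter by copies of
$\omega_i$. On all of these $\theta_i$ acts as $z_i-1$.

The Jordan type of $\omega_i$ specializes to $V_d^{\oplus h_i}$. Ranks
can only fall under specialization, so we may compute with that type.
Since $2d-2<p$, the module $\Sym^2V_d$ contains $V_{2d-1}$. Fix $j\le r$
and put
$$h=\sum_{i\le j}h_i,\qquad q=\sum_{i\le j}\ord_p(h_i!),\qquad
u=g-d(h+1)/2 .$$
The pieces assigned to $1,\dots,j$ supply $h$ copies of $V_{2d-1}$ and
$d\binom h2+h(g-dh)=hu$ copies of $V_d$. So the total rank $R_l$ of the
$l$th powers of the $\theta_i$ on their pieces satisfies
$$R_l\ge h(2d-1-l)_++hu(d-l)_+ .$$
Put $E_j=\sum_{l\ge1}(R_l-k)_+$. By \eqref{ranks}, \eqref{schur} and
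summation by parts, we may use any $\varrho\ge1$ such that
$E_j\ge2d\varrho\,(h+q)$ for every $j$.

\medskip\noindent\emph{The case $p\ge7$.}
We have $E_j\ge(d-1)h\varphi(h)$, where $\varphi(h)=2d-1+du/2-2k/h$. This
function is concave on $1\le h\le g/d$. Note that $(d-1)/2d\ge1/3$.

If $g<pd$, then $q=0$ and $k\le n\le g/d$. So
$$\varphi(1)\ge2d-3+(g-d)\Bigl(\frac d2-\frac2d\Bigr),\qquad
\varphi(g/d)\ge2d-3+(g-d)\frac d4 .$$
Both bounds are at least $3(g+1)/4$, and both improve by $2$ if $k=0$. We
may therefore take $\varrho=(g+1)/4$, and add $2/3$ when $k=0$. In each
case \eqref{use} gives $b\ge(g+1)/6$.

If $g\ge pd$, use $h+q\le7h/6$ and $k\le7g/(6d)$. The same calculation
gives $\varphi\ge\frac{13}{18}(g-d)\ge13$. So we may take $\varrho=3$, and
$b\ge2$.

\medskip\noindent\emph{The case where $p=5$ and $P$ is not elementary
abelian.}
Some $P_i$ has order greater than $5$. A faithful irreducible character of
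it, together with its Galois conjugates, has total degree at least $20$.
So $h_i\ge5$ and $g\ge10$. If $\nu=1$, then $\delta\ge2$, by Lemma
\ref{forms}(2) applied to the Frattini subgroup. Hence \eqref{use} gives
$b>1$ provided that we can take $\varrho=5/4$ always and $\varrho>3/2$
when $k\le3$. That is, we need
$$E_j\ge5(h+q),\qquad\text{and}\qquad E_j>6(h+q)\ \text{ if }k\le3 .$$
Here $R_1\ge h(g+1-h)$. Since $V_2\otimes V_2\supset V_3$, we also have
$R_2\ge h+\sum_{i\le j}\binom{h_i}2\ge h+10q$. Thus
$$E_j\ge h(g+2-h)+10q-2k .$$
If $g=10$ or $11$, then $r=1$, $h=5$, $q=1$ and $k\le6$. Then
$E_j\ge45-2k$, which is enough.

If $g\ge12$, then $k\le n\le g-5$ by \eqref{schur}, and $h\le g/2\le g-5$.
The first inequality follows from $R_1-k\ge5$ if $h=1$, and from
$h(g-3-h)\ge2(g-5)$ if $h\ge2$. The second follows from
$h(g-4-h)\ge g-5>6$.

\medskip\noindent\emph{The case where $p=5$ and $P$ is elementary abelian.}
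Now each non-trivial $P_\alpha$ has order $5$, so $n=r\le g/2$ and
$T=\sum s_i$. By \eqref{cost},
\begin{equation}\label{five}
b\ge\Pi-4T+1-\nu,\qquad T\ge\tfrac14,\qquad
T\ge\tfrac14(k+1)\ \text{ if }\nu=1 .
\end{equation}
The first estimate is too weak here. We improve it by choosing $\tM$
better and by using two operators on the mixed pieces.

Let $\xi$ generate $\lambda^{2}$ at the centre of $w$. By Hilbert's Theorem
90 there is $f\in L^*$ with $\sigma f/f=\sigma\xi/\xi$ for all
$\sigma\in G$. Put
$$\psi=(\dlog f,1)\in\Omega\oplus S,\qquad\tM=M+S\psi .$$
This lattice is $G$-stable, because
$\sigma\psi-\psi=\dlog(\sigma\xi/\xi)\in M$.

Call a block \emph{split} if it has dimension $2$ and some $\sigma\in P$
acts non-trivially on that block alone.

\begin{lemma}\label{split}
A split block $B_\alpha$ is a principally polarized abelian surface and a
$P$-equivariant direct factor of $B$. The resulting quotient of $U$, an
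extension of $\bar\kappa$ by $\Sym^2\omega_\alpha$, is the
$P_\alpha$-module $V_4$.
\end{lemma}

\begin{proof}
The toric rank and the $5$-rank of $B_\alpha$ are divisible by $4$, so
both vanish. Its intersection with the torus of $B$ is multiplicative and
is killed by $\sigma-1$, hence by $5$. So $B_\alpha$ embeds in the abelian
part $A$ of $B$. The intersection of $B_\alpha$ with its orthogonal
complement in $A$ is the kernel of the induced polarization, so has square
order. It lies in the kernel of $\sigma-1$ on $B_\alpha$, which has order
$5$. So it is trivial, and the first assertion follows.

The formal completion of $Y$ along the relevant stratum maps to
$\sA_{\dim A}$. The bundle $\lambda^2$ is pulled back from there, and on
$1$-forms the map induces the inclusion
$\Sym^2\omega_A\subset\Sym^2\omega_B$. So we may compute the cocycle
$\dlog(\sigma\xi/\xi)$ on $\sA_{\dim A}$.

Take a local basis $\xi_a$ of $\omega$, and $\eta_a\in H^1_{dR}$ with
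$\langle\xi_a,\eta_{a'}\rangle=\delta_{aa'}$. Put
$\xi=(\bigwedge\xi_a)^2$, $\phi=\sum\langle\nabla\xi_a,\eta_a\rangle$ and
$\tau=\sum\xi_a\eta_a\in\Sym^2H^1_{dR}$, where $\nabla$ is the
Gauss--Manin connection. Then $\sigma\tau-\tau\in\Sym^2\omega=\Omega^1$,
and the Leibniz rule gives
$$\sigma\phi-\phi=\tfrac12\dlog(\sigma\xi/\xi)+(\sigma\tau-\tau).$$
So the quotient in question is isomorphic to
$\Sym^2\omega_\alpha+\bar\kappa\tau_\alpha\subset\Sym^2H^1_{dR}(B_\alpha)$,
where $\tau_\alpha$ is the corresponding element for $B_\alpha$.

Now $H^1_{dR}(B_\alpha)=V_4$. It has a basis $e_j=N^je_0$, $0\le j\le3$,
where $N=\log z_\alpha$ is skew for the pairing, and
$\omega_\alpha=\langle e_2,e_3\rangle$. Up to a scalar we can take
$\tau_\alpha=e_0e_3-e_1e_2$. Then $(z_\alpha-1)\tau_\alpha\equiv-e_2^2$
modulo $e_3\omega_\alpha$, and this element generates
$\Sym^2\omega_\alpha=V_3$.
\end{proof}

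Refine the filtration of $\omega_B$ so that its pieces are one copy $W_i$
of $V_2$ from each of $\omega_1,\dots,\omega_r$, together with $g-2r$
lines. The pieces of $\Sym^2\omega_B$ then include those in the table
below, where $i<j$. If a piece has no negative weight, it contributes at
least its \emph{value} to $\Pi$. Otherwise it contributes at least its
value less the stated \emph{loss}.
$$\begin{array}{c|c|c|c|c}
\text{piece}&\text{copies}&\text{value}&
\text{loss, one negative weight}&\text{loss, several}\\ \hline
W_i&g-2r&s_i&s_i&s_i\\
\Sym^2W_i&1&3s_i&2s_i&3s_i\\
W_i\otimes W_j&1&2s_i+2s_j&s_i+2s_j&2s_i+2s_j
\end{array}$$
The first two rows come from \eqref{ranks}. For the third, note that
$Q_{j-1}$ acts trivially on $W_i$, so $\theta_j$ acts as
$1\otimes(z_j-1)$. If $x$ is a product of generators, then
$x,\theta_ix,\theta_jx,\theta_i\theta_jx$ is a basis, which gives the
value. If there is just one negative weight, then the part of weight
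$\ge0$ is a submodule of codimension one. It contains $\theta_jx$, so
$\theta_i\theta_jx$ has weight at least $s_i$.

The values add up to $(g+1)T$. Suppose that there are at most $m\ge1$
negative weights among these pieces. In the total loss, the coefficient of
$s_1$ is at most $m+1$. The coefficients of $s_1$ and $s_2$ add up to at
most $2m+1$, and all the coefficients add up to at most $3m$. As the $s_i$
decrease, the loss is at most
$$L_m=(m+1)s_1+ms_2+(m-1)s_3\le(m+1)T,$$
where $s_i=0$ for $i>r$. Put $L_0=0$.

We claim that \emph{either some negative weight lies outside the tabulated
pieces, or $\Pi$ receives a further $3s_1$.}

Suppose first that block $1$ is split. Arrange that $\Sym^2W_1$ is a
quotient of $\Sym^2\omega_B$, and let $c$ be the weight of the line
$U/\Sym^2\omega_B$. Lift a generator of this line to
$\psi'\in U^{\ge c}$. By Lemma \ref{split}, the images of
$\theta_1^l\psi'$, $l=1,2,3$, are a basis of $\Sym^2W_1$. So
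\begin{equation}\label{psi}
\text{the weights of }\Sym^2W_1\text{ are at least }
c+s_1,\ c+2s_1,\ c+3s_1 .
\end{equation}
The two alternatives are $c<0$ and $c\ge0$.

If block $1$ is not split, we can arrange that two of the $g-2r$ lines form
another copy $W$ of $V_2$, on which $\theta_1\ne0$. Then $\Sym^2W$ is an
extra piece of value $3s_1$, and the claim follows. If $h_1\ge2$, find both
$W_1$ and $W$ in $\omega_1$. This module has a subquotient
$V_2\oplus V_2$, $V_3\oplus V_1$ or $V_4$, each of which is an extension
of $V_2$ by $V_2$. If $h_1=1$, regard the $\rho_\alpha$ as linear forms
$P\to\F_5$. Then $\rho_1$ is a linear combination of the others, so some
$\rho_\alpha$ that occurs in this combination does not vanish on
$\theta_1$. Take $W$ in $\omega_\alpha$, and choose the blocks
$2,\dots,r$ so as to avoid $\alpha$. This is possible because the
remaining forms still span the dual of $P$. The claim is proved.

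Call $(g,r)$ \emph{special} if it is $(5,2)$ or $(6,3)$. Then all the
blocks $1,\dots,r$ are split, and we place $\bigoplus\Sym^2W_i$ at the top
of $\Sym^2\omega_B$. The images of the $\theta_i^l\psi'$ are a basis of it,
because $\theta_i$ kills the modules $V_4$ that belong to earlier blocks.
So, when $c\ge0$, the further contribution is $3T$ instead of $3s_1$.

If $k=0$, then \eqref{five} gives $b\ge(g-3+3/r)/4$. This exceeds $1$
unless $(g,r)$ is special, and in that case $b\ge gT>1$.

If $k\ge1$, then $L_k-3s_1\le L_{k-1}$, so the claim and \eqref{five} give
\begin{equation}\label{last}
b\ge(g-3)T-L_{k-1}+1-\nu .
\end{equation}
For $k=1$ this is at least $(g-3)/2$ if $\nu=1$, and at least
$\frac12+\frac45$ if $\nu<1$, as required. For $k\ge2$ it is at least
$(g-3-k)T+1-\nu$. If $\nu=1$, then $g\ge2k+2$ and $T\ge\frac34$, so $b>1$
unless $(g,r,k)=(6,3,2)$. In that case $4(s_2+s_3)\ge\delta(Q_1)\ge2$, and
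\eqref{last} reads $b\ge s_1+2s_2+3s_3>1$. If $\nu<1$, then $g\ge2k$, and
$b\ge\frac14+\frac45$ unless $(g,r)$ is special and $k=r$.

\medskip\noindent\emph{The two remaining configurations.}
Suppose that $(g,r)$ is special, $\nu\le\frac15$ and $k=r$. Note that
$g-3=r$. If $c\ge0$, then $b\ge gT-L_r+1-\nu\ge2T+1-\nu>1$. So assume that
$c<0$. Then $\Sym^2\omega_B$ has $r-1$ negative weights, and
$$b\ge1-\nu+X,\qquad\text{where }X=rT-(\text{total loss}).$$
Since $k=r$, all the $\eps_j$ are at least $\nu$. By \eqref{cost} and Lemma
\ref{forms},
$$4s_r\ge\eps_r\ge\nu,\qquad 4(s_2+\dots+s_r)\ge\eps_2+\dots+\eps_r .$$
At most one weight of $U$ is less than $-\eps_2$, and by \eqref{psi} it is
not a weight of $\Sym^2W_1$. So, if that piece has exactly one negative
weight, its loss is at most $2y$, where $y=\min\{s_1,\eps_2\}$. Moreover,
\begin{equation}\label{strict}
s_1-y+s_2>\nu/4 .
\end{equation}
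This is clear unless $s_2=\dots=s_r=\nu/4$. In that case $\eps_2=\nu$, and
$4T\ge r\nu+1-\nu$ gives $s_1\ge\frac14>y$.

Take $g=6$, so that there are two negative weights to place.
\begin{itemize}
\item If they lie in one piece, then $X\ge\min\{3s_2+3s_3,\,T\}$.
\item If exactly one lies in $\Sym^2W_1$, the other causes a loss of at
most $s_1+2s_2$. So $X\ge2(s_1-y)+s_2+3s_3$.
\item Otherwise one of them lies in neither $\Sym^2W_1$ nor
$W_1\otimes W_2$, and causes a loss of at most $\max\{s_1+2s_3,\,2s_2\}$.
So $X\ge\min\{T,\,s_1+3s_3\}$.
\end{itemize}
In each case $X>\nu$, by \eqref{strict}, $s_3\ge\nu/4$ and $T\ge\frac14$.
So $b>1$.

Take $g=5$. Then $X\ge\min\{s_1,\,2(s_1-y+s_2)\}>\nu/2$, because
$s_1\ge\frac18$. So $b>1-\nu/2$, and it is enough to show that
$b\in\frac\nu2\Z$. Let $\gamma\in\Gamma$ lift a generator of $C$. From
$\det M=t^b\det\Omega_G$ we get
$\chi(\gamma)^{eb}=\det(\gamma\vert\omega_B)^6$, so we need this last
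number to be $\pm1$.

Write $B=B_1\times B_2\times B'$. The factor $B'$ has dimension $1$, so
$\gamma$ acts on it with order dividing $12$. Suppose that $\gamma$
preserves $B_1$. In the notation of Lemma \ref{split},
$\gamma N\gamma^{-1}=mN$ for some $m\in\F_5^*$. So $\gamma$ is triangular
in the basis $e_j$, with diagonal entries $\mu m^j$, and the pairing
forces $\mu^2m^3=1$. Hence $\det(\gamma\vert\omega_1)=m^2=\pm1$, and
similarly for $\omega_2$. If instead $\gamma$ exchanges $B_1$ and $B_2$,
then $\det(\gamma\vert\omega_1\oplus\omega_2)=\det(\gamma^2\vert\omega_1)$,
which is $\pm1$ by the same argument. This finishes the proof of
\eqref{goal}.

\medskip\noindent\emph{The upper bounds.}
Now $p$ is arbitrary. Let $E$ be the elliptic curve with $j=0$, and let
$Z$ be the locus of products $E\times A$, where $A\in\sA_{g-1}$. At its
generic point the stabilizer modulo $\pm1$ is $G=\Aut E=P\rtimes C$, where
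$$(P,|C|)=(1,6),\quad(\Z/3,\,4),\quad(Q_8,\,3)$$
for $p\ne2,3$, $p=3$ and $p=2$ respectively. Here $Q_8$ is the quaternion
group, and in each case $P=[P,C]$. The conormal space of $Z$ is
$\omega_E^2\oplus(\omega_E\otimes\omega_A)$. Lift bases of these two
summands to $C$-eigenfunctions $x$ and $y_1,\dots,y_{g-1}$. Let $w$ be the
monomial valuation in them with weights proportional to $(2,1,\dots,1)$.

Since $G$ preserves the summand $\omega_E^2$, it fixes $w$. The group $C$
acts on each graded piece of the associated graded ring by a scalar. So
$P=[P,C]$ acts trivially on that ring, and $G$ is the inertia group of $w$.
We have $\len(\Omega/M)=(g+1)/e$, so that
$$a(v)=b=\nu\Bigl(\frac{g+1}{|C|}-\frac\delta\nu\Bigr).$$
For $p\ne2,3$ this is $(g+1)/6$. Blowing up a smooth centre of codimension
$2$ in the smooth locus gives log discrepancy $2$, so (2) is proved. By
Lemma \ref{forms}(2), $\delta\ge\nu$ if $p=3$ and $\delta\ge2\nu$ if
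$p=2$. Hence $a(v)\le(g-3)/4$ and $a(v)\le(g-5)/3$ respectively.

To deduce (3) we must check that $R$ vanishes at the generic point of $Z$.
If not, some $\sigma\ne1$ in $\Aut E$ fixes pointwise a divisor through it.
Let $A'$ be the geometric generic fibre over this divisor. The image of
$\sigma-1$ is an elliptic curve, so $A'$ is isogenous to a product of
principally polarized varieties of dimensions $1$ and $g-1$. This product
is defined over an algebraically closed field of transcendence degree at
most $1+\binom g2$. The locus of $p$-rank at most $g-2$ has codimension
$2$ \cite{Ko}, so the product has $p$-rank at least $g-1$. It therefore
has only finitely many subgroup schemes of each order, and so $A'$, with
its polarization, is defined over the same field. But
$1+\binom g2<\binom{g+1}2-1$. This contradiction proves (3), and with it
the theorem.
\end{proof}

\begin{corollary}
Suppose that $p\ge5$. If $g\ge7$, then $A_g$ is of general type, in the
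sense that the pluricanonical forms that are regular at every divisorial
valuation define a birational map. If $g\ge12$, then $A_g^P$ is its
canonical model.
\end{corollary}

\begin{proof}
We have seen that $K_{A_g^P}=(g+1)\lambda-D$. In characteristic zero this
class is big for $g\ge7$, by the theorem of Freitag, Tai and Mumford (see
\cite{M}). The stack $\sA_g^P$ is proper and flat over $\Z$, so spaces of
sections can only grow on reduction modulo $p$, and the class remains big.
For $g\ge12$ it is ample in every characteristic, since $a\lambda-D$ is
ample for $a>12$ \cite{SB}. By Theorem \ref{main}, the sections of its
sufficiently divisible multiples are regular at every divisorial
valuation.
\end{proof}

\end{document}
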